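\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{tikz}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Cn}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\haus}{\mathcal{H}}
\newcommand{\leb}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cper}{C_{\rm per}}
\newcommand{\Cvol}{C_{\rm vol}}
\newcommand{\hmin}{h_{\rm min}}
\newcommand{\hmax}{h_{\rm max}}
\newcommand{\Pb}{\overline{P}}
\DeclareMathOperator{\dist}{dist}
\newcommand{\step}[2]{\par\medskip\noindent\underline{\emph{Step~#1.}} \emph{#2}\par\nopagebreak\noindent\ignorespaces}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem{thm}{Theorem}[section]
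\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[A short proof of the Steiner property]{A short proof of the Steiner property for planar minimizing clusters with anisotropic density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Franceschi, Pratelli and Stefani proved that, for the planar isoperimetric problem with a volume density and an anisotropic, possibly non-symmetric perimeter density, the boundary of a minimal cluster consists of ${\rm C}^1$ arcs meeting in threes. We give a short, self-contained proof of their theorem, under the same assumptions and with the same H\"older exponent. The main point is that subtracting a null Lagrangian neutralizes the odd part of the density. The perimeter in a ball can then be compared with the number of boundary points on concentric circles, as in the Euclidean case. This gives a unique tangent cone at every point, with a rate of convergence, and no preliminary information on the topology of the chambers is needed.
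\end{abstract}

\maketitle

\section{Introduction}

The boundary of a planar soap bubble cluster is a network of regular arcs which meet in threes. This is the \emph{Steiner property}, and for the Euclidean perimeter it is classical, see~\cite{Tay,Mor,Mag}. Franceschi, Pratelli and Stefani extended it to the situation where volume and perimeter are measured by two different densities, treating isotropic densities in~\cite{FPS1} and anisotropic ones in~\cite{FPS2}. The purpose of this paper is to give a much shorter proof of the anisotropic theorem. We begin by recalling its setting.

Given $g:\R^2\to(0,+\infty)$ and $h:\R^2\times\Sph^1\to(0,+\infty)$, a set $E$ of locally finite perimeter, with reduced boundary $\partial^*E$ and outer normal $\nu_E$, has volume and perimeter
\[
|E|=\int_E g(y)\,dy\,,\qquad P(E)=\int_{\partial^*E}h(y,\nu_E(y))\,d\haus^1(y)\,.
\]
A \emph{cluster} is a family $\E=\{E_1,\dots,E_m\}$ of essentially disjoint sets of locally finite perimeter. Its \emph{chambers} are these sets and the exterior $E_0=\R^2\setminus\bigcup_{i=1}^mE_i$. Its volume is $|\E|=(|E_1|,\dots,|E_m|)$, and its perimeter is
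\begin{equation}\label{defP}
P(\E)=\frac12\bigg(P\Big(\bigcup\nolimits_{i=1}^mE_i\Big)+\sum_{i=1}^mP(E_i)\bigg)\,.
\end{equation}
The cluster is \emph{minimal} if its volume and perimeter are finite and no cluster with the same volume has smaller perimeter. We write $\partial^*\E=\bigcup_i\partial^*E_i$ and $\partial\E=\bigcup_i\partial E_i$, each chamber being represented by its points of density $1$. The assumptions and the conclusion of the theorem involve the following four notions, all taken from~\cite{FPS2}.

\begin{defn}[Uniform roundedness]
Extend $h(x,\cdot)$ to $\R^2$ as a positively $1$-homogeneous function. Then $h$ is (locally) \emph{uniformly round in the second variable} if every bounded set admits a constant $c>0$ such that, for $x$ in that set,
\begin{equation}\label{round}
\frac{h(x,\nu+w)+h(x,\nu-w)}2\geq h(x,\nu)+c|w|^2\qquad\text{whenever } |\nu|=1,\ w\perp\nu,\ |w|\leq1\,.
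\end{equation}
\end{defn}

\begin{defn}[Growth condition and $\eps-\eps^\beta$ property]
Let $\eta\geq1$ and $0<\beta\leq1$. The \emph{local $\eta$-growth condition} holds if every bounded set admits constants $\Cvol,R_\eta>0$ such that $|B(x,r)|\leq\Cvol r^\eta$ for all the balls of radius $r<R_\eta$ contained in it. A cluster $\E$ has the \emph{$\eps-\eps^\beta$ property} if there are $R_\beta,\Cper,\bar\eps>0$ such that, given $x\in\R^2$ and $\eps\in\R^m$ with $|\eps|\leq\bar\eps$, some cluster $\G$ satisfies
\[
\G=\E\ \text{ in }B(x,R_\beta)\,,\qquad|\G|=|\E|+\eps\,,\qquad P(\G)\leq P(\E)+\Cper|\eps|^\beta\,.
\]
For $t\leq\bar\eps$, the best constant $\Cper$ for the vectors with $|\eps|\leq t$ is denoted by $\Cper[t]$.
\end{defn}

\begin{defn}[Dini property]
A non-decreasing function $f\geq0$ has the \emph{$1/2$-Dini property} if $\sqrt{f(t)}/t$ is integrable near $0$ or, equivalently, if $\sqrt f$ is summable along geometric sequences tending to $0$. The density $h$ is \emph{locally $1/2$-Dini continuous in the first variable} if, for every bounded set, this property holds for
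\[
\omega(t)=\sup\big\{|h(x,\nu)-h(y,\nu)|:\ \nu\in\Sph^1,\ |x-y|\leq t,\ x,y\text{ in the set}\big\}\,.
\]
\end{defn}

\begin{defn}[Steiner property]
A cluster $\E$ has the \emph{Steiner property} if $\partial\E$ is a locally finite union of ${\rm C}^1$ arcs, possibly closed or unbounded, and at every junction point exactly three different arcs end, with three different tangent vectors.
\end{defn}

\begin{thmA}[Steiner regularity, \cite{FPS2}]
Let $g$ be lower semicontinuous and satisfy the local $\eta$-growth condition. Let $h$ be continuous, locally $1/2$-Dini continuous in the first variable, and ${\rm C}^1$ and uniformly round in the second one. Let $\E$ be a minimal cluster with the $\eps-\eps^\beta$ property, and suppose that
\begin{enumerate}[\rm(i)]
\item $\eta\beta>1$, or
\item $\eta\beta=1$ and $t\mapsto\Cper[t]$ has the $1/2$-Dini property.
\end{enumerate}
Then $\E$ has the Steiner property. If $\eta\beta>1$ and $h$ is locally $\alpha$-H\"older in the first variable, the arcs are of class ${\rm C}^{1,\gamma}$, where $\gamma=\frac12\min\{\eta\beta-1,\alpha\}$.
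\end{thmA}

The proof in~\cite{FPS2}, which is the only one we know of, first settles the topology of the cluster. It excludes small islands of $E_1,\dots,E_m$, and uses the porosity of quasi-minimal sets to show that these chambers are locally bounded by Jordan curves. It then studies how two such curves intersect, and follows them through a suitable annulus to find circles carrying at most three boundary points. Small components of $E_0$ are excluded afterwards, and the regularity of the arcs is a further step. Much of the difficulty comes from the fact that $h(x,\nu)$ may differ from $h(x,-\nu)$, in which case~\eqref{defP} treats $E_0$ differently from the other chambers. The proof below bypasses this whole construction. Its only prerequisites are the basic facts on sets of finite perimeter recalled in Section~\ref{sec:tools}.

Several of our ingredients have precedents. Counting the boundary points on circles and comparing with a cone is the standard approach to almost minimal sets of dimension one, see~\cite{Mor,FPS1}. De~Pauw, Lemenant and Millot~\cite{DLM} carried it out for connected sets and a \emph{symmetric} norm, by working with the balls of that norm; they obtained a monotonicity formula, and used good radii in nearly geometric progression. Estimating the distance from a cone by the remainder in a monotonicity formula is classical, see~\cite[Chapter~28]{Mag}. Lemma~\ref{almost} follows~\cite{FPS2}, and the competitor of Lemma~\ref{shape} is of the kind used there for the ``$90^\circ$ property''. Our way of combining two such competitors was suggested by the paired calibrations of Lawlor and Morgan~\cite{LM}, who bounded the number of segments meeting in a minimizing network for a smooth norm. What we have not found in the literature is the correction of Lemma~\ref{key}, which makes the counting argument work without symmetry.

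\subsection{Scheme of the proof}

Freeze the density at a point, taken as the origin, and regard it as a function $\ell$ of the tangent vector. Split it as $\ell=\|\cdot\|+a$, where $\|\cdot\|$ is a norm and $a$ is odd. The integral of $\nabla a(y)\cdot\tau$ along an oriented curve with tangent $\tau$ depends only on the endpoints, so subtracting it from the perimeter does not affect minimality. Let $\Phi(t)$ be the corrected perimeter in $\{\|y\|\leq t\}$, and let $N(t)$ be the number of boundary points on $\{\|y\|=t\}$. In Section~\ref{sec:corr} we show that
\[
\int_0^tN(s)\,ds+cX(t)\ \leq\ \Phi(t)\ \leq\ tN(t)+o(t)\,,
\]
where $X(t)$ measures how far the boundary is from being radial.

At the radii where $N$ takes its minimal value $\theta$, these two bounds force $X$ to be small. In Section~\ref{sec:cones} we deduce that $\E$ converges to a cone under blow-up, with a rate. A single first variation argument shows that this cone has $\theta\in\{0,2,3\}$ rays. Finally, in Section~\ref{sec:reg} we compare the cones at nearby points, and find one ${\rm C}^1$ arc for each ray. Regular points and triple points are handled together.

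\section{Proof of the main result}

From now on the assumptions of Theorem~A are in force. We fix an open ball $D$. The quantities $c,\omega,\Cvol,R_\eta$, and the extreme values $\hmin,\hmax$ of $h$ on unit vectors, refer to the closed concentric ball whose radius is larger by $1$. Unless otherwise stated, constants depend only on $g,h,\E,D$, and $C$ may change from line to line.

\subsection{Some definitions and technical tools}\label{sec:tools}

For any cluster $\F$, $\haus^1$-almost every point $y$ either has density $1$ for one chamber $F_i$, or lies in the reduced boundary of exactly two chambers, with opposite normals~\cite[Theorem~4.17]{AFP}. In the first case we call $\chi_\F(y)=i\in\{0,\dots,m\}$ the \emph{label} of $y$. We write $\chi=\chi_\E$, and we measure the distance between two clusters by
\[
d_{x,r}(\F,\G)=r^{-2}\,\leb^2\big(\{\chi_\F\neq\chi_\G\}\cap B(x,r)\big)\,.
\]
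This satisfies the triangle inequality, and $d_{y,s}\leq(r/s)^2d_{x,r}$ if $B(y,s)\subseteq B(x,r)$.

A \emph{cone with vertex $x$ and $n$ rays} is a cluster whose label is constant in each of the sectors cut out by $n\geq 2$ distinct half-lines issuing from $x$, and changes across each half-line. We also allow $n=0$, meaning that the label is constant. A cone is \emph{flat} if it has two rays and they form a line.

Let $\hat v$ be the clockwise rotation of $v$ by $90^\circ$. For a set $F$ we define the tangent vector $\tau_F$ by $\hat\tau_F=\nu_F$, so that $F$ lies to its left. Every integrand $f(y,\tau)$ gives an energy of the cluster $\F$ in a Borel set $Z$, namely
\begin{equation}\label{energy}
\frac12\sum_F\int_{\partial^*F\cap Z}f(y,\tau_F(y))\,d\haus^1(y)\,,\qquad F\text{ ranging over }F_1,\dots,F_m,\ \bigcup\nolimits_{i=1}^mF_i\,.
\end{equation}
Almost every point of $\partial^*\F$ is counted twice here. Hence~\eqref{energy} is the integral over $\partial^*\F\cap Z$ of the mean of two values, each equal to $f(y,\tau)$ or $f(y,-\tau)$, where $\tau$ is a unit tangent. The integrand $h(y,\hat\tau)$ gives the relative perimeter $P(\F;Z)$.

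Until the end of Section~\ref{sec:cones} we fix $x\in D$ and place the origin at $x$; the constants will not depend on $x$. We set
\[
\ell(v)=h(x,\hat v)\,,\qquad\|v\|=\frac{\ell(v)+\ell(-v)}2\,,\qquad a(v)=\frac{\ell(v)-\ell(-v)}2\,,
\]
and we call $\Pb(\F;Z)$ the energy with integrand $\ell(\tau)$.

\begin{lem}[Convexity]\label{convex}
For all unit vectors $e,\tau$ one has
\begin{equation}\label{bregman}
\ell(\tau)\geq\nabla\ell(e)\cdot\tau+c|\tau-e|^2\,.
\end{equation}
Consequently $\ell$ is convex, $|\nabla\ell|\leq\hmax$, and for linearly independent $v,w$
\begin{equation}\label{strict}
\nabla\ell(v)\cdot w<\ell(w)\,,\qquad\ell(v+w)<\ell(v)+\ell(w)\,.
\end{equation}
\end{lem}
\begin{proof}
Let $f(t)=\ell(\cos t,\sin t)$. For small $\delta>0$, \eqref{round} with $|w|=\tan\delta$ reads
\[
f(t+\delta)+f(t-\delta)\geq2\cos\delta\,\big(f(t)+c\tan^2\delta\big)\,.
\]
Letting $\delta\to0$, we see that the distribution $\mu=f''+f$ is a measure and $\mu\geq2c\,\leb^1$. If $e,\tau$ have arguments $t_0,t$ with $|t-t_0|\leq\pi$, two integrations by parts give
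\[
\begin{split}
\ell(\tau)-\nabla\ell(e)\cdot\tau&=f(t)-f(t_0)\cos(t-t_0)-f'(t_0)\sin(t-t_0)\\
&=\int_{t_0}^t\sin(t-s)\,d\mu(s)\geq2c\big(1-\cos(t-t_0)\big)=c|\tau-e|^2\,.
\end{split}
\]
The other claims follow from~\eqref{bregman}, homogeneity and Euler's identity $\ell(v)=\nabla\ell(v)\cdot v$.
\end{proof}

In particular $\|\cdot\|$ is a norm, of class ${\rm C}^1$ away from $0$, and $\hmin|v|\leq\|v\|\leq\hmax|v|$. We write $B_t=\{y:\|y\|\leq t\}$ for its closed balls, and keep $B(y,r)$ for the open Euclidean ones. The next lemma is the only place where volumes appear.

\begin{lem}[Almost minimality]\label{almost}
There are $R>0$ and a non-decreasing function $\psi:(0,\infty)\to[0,1/8]$ with the $1/2$-Dini property such that, for every $t<R$ and every cluster $\F$ which coincides with $\E$ outside $B_t$,
\begin{align}
\haus^1(\partial^*\E\cap B_t)&\leq Ct\,,\label{length}\\
\Pb(\E;B_t)&\leq\Pb(\F;B_t)+t\psi(t)\,.\label{almin}
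\end{align}
Under the assumptions of the last claim of Theorem~A, one has $\psi(t)\leq Ct^{2\gamma}$.
\end{lem}
\begin{proof}
Put $r=2t/\hmin$, so that $B_t\subseteq B(0,r)$. Take $R$ so small that $r<\min\{R_\beta,R_\eta,1\}$ and $2\Cvol r^\eta\leq\bar\eps$. The vector $\eps=|\E|-|\F|$ satisfies $|\eps|\leq2|B(0,r)|\leq2\Cvol r^\eta$. Let $\G$ be given by the $\eps-\eps^\beta$ property, with constant $\Cper[2\Cvol r^\eta]$. The cluster equal to $\F$ in $B_t$ and to $\G$ elsewhere has volume $|\E|$ and perimeter $P(\G)-P(\E;B_t)+P(\F;B_t)$. By minimality,
\begin{equation}\label{unfrozen}
P(\E;B_t)\leq P(\F;B_t)+Ct\psi_0(t)\,,\qquad\text{where }\psi_0(t)=t^{\eta\beta-1}\Cper[2\Cvol r^\eta]\,.
\end{equation}
The choice $F_i=E_i\setminus B_t$, $1\leq i\leq m$, gives~\eqref{length}.

To prove~\eqref{almin} we may assume $\Pb(\F;B_t)\leq\Pb(\E;B_t)$, and then also $\haus^1(\partial^*\F\cap B_t)\leq Ct$. Replacing $P$ by $\Pb$ in~\eqref{unfrozen} thus costs at most $Ct\omega(r)$, and~\eqref{almin} holds with $\psi(t)=C(\omega(r)+\psi_0(t))$. We have $\psi_0(t)\leq Ct^{\eta\beta-1}$ in case~(i), and $\psi_0(t)\leq\Cper[Ct]$ for small $t$ in case~(ii). So $\psi$ has the $1/2$-Dini property, and $\psi(t)\leq Ct^{2\gamma}$ in the H\"older case. Finally, we decrease $R$ so that $\psi(R)\leq1/8$, and set $\psi=\psi(R)$ on $[R,\infty)$.
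\end{proof}

All our rates will be expressed through
\[
\xi(r)=\int_0^r\sqrt{\psi(t)}\,\frac{dt}t\,,
\]
which tends to $0$ as $r\to0$, and is at most $Cr^\gamma$ in the H\"older case.

The function $\rho(y)=\|y\|$ and the polar angle $\varphi(y)$ are ${\rm C}^1$ coordinates on $\R^2\setminus\{0\}$. We use Vol'pert's slicing theorem~\cite[Theorem~3.108]{AFP} in these coordinates, together with the coarea formula on rectifiable sets~\cite[Theorem~2.93]{AFP}.

\begin{thm}[Slicing]\label{slice}
Let $f=\rho$ or $f=\varphi$. For almost every $t$, the curve $\{f=t\}$ meets $\partial^*\E$ in a locally finite subset of the curve. On the rest of the curve $\chi$ is defined and locally constant, and it changes value across each intersection point. Moreover, for every Borel set $Z\subseteq\R^2\setminus\{0\}$,
\[
\int_{\partial^*\E\cap Z}|\nabla f\cdot\tau|\,d\haus^1=\int\#\big(\partial^*\E\cap Z\cap\{f=t\}\big)\,dt\,.
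\]
\end{thm}

We call $t\in(0,R)$ \emph{admissible} if $\partial B_t$ has the above properties, and we then set
\[
N(t)=\#(\partial^*\E\cap\partial B_t)\,.
\]
The labels on $\partial B_t$ generate a cone $\Cn_t$ with vertex $0$ and $N(t)$ rays. Notice that $N(t)\neq1$.

\subsection{The corrected perimeter}\label{sec:corr}

Let $Q(\F;Z)$ be the energy~\eqref{energy} with integrand
\[
q(y,\tau)=\ell(\tau)-\nabla a(y)\cdot\tau\,.
\]
The whole proof rests on the following observation.

\begin{lem}[Correction by a null Lagrangian]\label{key}
For $y\neq0$ and $|\tau|=1$ one has
\begin{equation}\label{pointwise}
|\nabla\rho(y)\cdot\tau|+c\,\frac{|y\wedge\tau|^2}{|y|^2}\leq q(y,\tau)\leq2\hmax\,,
\end{equation}
and $q(y,\tau)=\|\tau\|$ if $\tau=\pm y/|y|$. Moreover, if two clusters $\F,\G$ coincide outside $B_t$, then
\begin{equation}\label{null}
Q(\F;B_t)-Q(\G;B_t)=\Pb(\F;B_t)-\Pb(\G;B_t)\,.
\end{equation}
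\end{lem}
\begin{proof}
Let $e=y/|y|$. Since $\nabla a$ is even and $\nabla\rho$ is odd, $\nabla\ell(\pm e)=\nabla a(y)\pm\nabla\rho(y)$. Applying~\eqref{bregman} at $e$ and at $-e$, we get
\[
q(y,\tau)\geq\pm\nabla\rho(y)\cdot\tau+c|\tau\mp e|^2\geq\pm\nabla\rho(y)\cdot\tau+c|e\wedge\tau|^2\,.
\]
This is the lower bound in~\eqref{pointwise}, and the upper bound holds because $|\nabla a|\leq\hmax$. If $\tau=\pm e$, then $\nabla a(y)\cdot\tau=a(\tau)$ by Euler's identity, so $q(y,\tau)=\|\tau\|$.

Let now $F,G$ be sets of locally finite perimeter which coincide outside $B_t$. For a smooth function $b$, the field $\widehat{\nabla b}$ is divergence free and $\widehat{\nabla b}\cdot\nu_F=\nabla b\cdot\tau_F$. The Gauss--Green formula gives
\[
\int_{\partial^*F\cap B_t}\nabla b\cdot\tau_F\,d\haus^1=\int_{\partial^*G\cap B_t}\nabla b\cdot\tau_G\,d\haus^1\,.
\]
The mollifications of $a$ have bounded gradients, which converge to $\nabla a$ at every point except $0$. Hence the identity holds with $b=a$. Summing over the sets in~\eqref{energy}, we obtain~\eqref{null}.
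\end{proof}

In particular, a cone with vertex $0$ and $n$ rays has energy $Q$ in $B_t$ exactly equal to $nt$, whatever its directions and labels. We set
\[
\Phi(t)=Q(\E;B_t)\,,\qquad X(t)=\int_{\partial^*\E\cap B_t}\frac{|y\wedge\tau|^2}{|y|^2}\,d\haus^1(y)\,.
\]

\begin{cor}[Lower and upper bound]
For every $t<R$,
\begin{equation}\label{lower}
\Phi(t)\geq\int_0^tN(s)\,ds+cX(t)\,.
\end{equation}
If $t$ is admissible and $\Cn$ is a cone with vertex $0$ and $n$ rays, then
\begin{equation}\label{upper}
\Phi(t)\leq\big(n+\psi(t)\big)t+2\hmax\,\haus^1\big(\partial B_t\cap\{\chi\neq\chi_\Cn\}\big)\,.
\end{equation}
In particular, $\Phi(t)\leq(N(t)+\psi(t))\,t$.
\end{cor}
\begin{proof}
The left side of~\eqref{pointwise} is even in $\tau$. Integrating it over $\partial^*\E\cap B_t$ and using Theorem~\ref{slice}, we get~\eqref{lower}. Next, let $\F$ be equal to $\Cn$ in $B_t$ and to $\E$ outside. Then $\Phi(t)\leq Q(\F;B_t)+t\psi(t)$ by~\eqref{almin} and~\eqref{null}. Up to a finite set, $\partial^*\F\cap B_t$ consists of $n$ radii and of the part of $\partial B_t$ where $\chi\neq\chi_\Cn$. This gives~\eqref{upper}, and the last claim is the case $\Cn=\Cn_t$.
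\end{proof}

\subsection{The tangent cone}\label{sec:cones}

Let $\theta=\theta(x)$ be the minimum of $N$ over the admissible radii. We call \emph{good} the admissible radii at which it is attained. By~\eqref{lower} and~\eqref{upper},
\begin{equation}\label{good}
\Phi(t)\geq\theta t+cX(t)\quad\text{for all }t<R\,,\qquad\Phi(t)\leq\theta t+t\psi(t)\quad\text{for good }t\,.
\end{equation}
Let $A(t)$ be the measure of the set of angles whose open half-line meets $\partial^*\E\cap B_t$.

\begin{lem}[Decay]\label{decay}
Suppose that $t_0<R$ satisfies
\begin{equation}\label{start}
\Phi(t_0)<\Big(\theta+\frac14\Big)t_0\,,
\end{equation}
as every good radius does. Then there are arbitrarily small good radii, and $A(t)\leq C\xi(8t)$ for all $t\leq t_0/4$.
\end{lem}
\begin{proof}
The interval $(t_0/4,t_0/2)$ contains a good radius $t_1$. Otherwise $N\geq\theta+1$ almost everywhere in it, and~\eqref{lower} contradicts~\eqref{start}. Since $\psi\leq1/8$, by~\eqref{good} the radius $t_1$ satisfies~\eqref{start} in turn. Iterating, we find good radii $t_{k+1}\in(t_k/4,t_k/2)$. Every $s\leq t_0/4$ satisfies $s\leq t_k<4s$ for some $k\geq1$, so~\eqref{good} gives
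\[
cX(s)\leq cX(t_k)\leq t_k\psi(t_k)\leq4s\psi(4s)\,.
\]
Now $|\nabla\varphi\cdot\tau|=|y\wedge\tau|/|y|^2$. By the Cauchy--Schwarz inequality and~\eqref{length},
\[
\int_{\partial^*\E\cap(B_s\setminus B_{s/2})}|\nabla\varphi\cdot\tau|\,d\haus^1\leq\frac Cs\sqrt{sX(s)}\leq C\sqrt{\psi(4s)}\leq C\big(\xi(8s)-\xi(4s)\big)\,.
\]
We sum over $s=t,\,t/2,\,t/4,\dots$ and apply Theorem~\ref{slice} with $f=\varphi$.
\end{proof}

Good radii exist by definition, so $A(t)\to0$ as $t\to0$. Hence almost every open half-line has an initial segment which avoids $\partial^*\E$, and on which $\chi$ is therefore constant. We define $\chi_x$ to be this constant on the whole half-line. By construction, $\chi=\chi_x$ in $B_t$ outside a set of half-lines of angular measure $A(t)$.

\begin{lem}[Shape of the limit]\label{shape}
Almost everywhere, $\chi_x$ is the label of a cone $\T_x$ with vertex $0$ and exactly $\theta$ rays. Moreover $\theta\in\{0,2,3\}$, and $\T_x$ is flat if $\theta=2$.
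\end{lem}
\begin{proof}
Take good radii $t_k\to0$. The labels of the cones $\Cn_{t_k}$ converge almost everywhere to $\chi_x$. This settles the case $\theta=0$, so let $\theta\geq2$. Represent the rays of $\Cn_{t_k}$, in counterclockwise order, by vectors of norm $\|\cdot\|$ equal to $1$. Up to a subsequence, the labels of the $\theta$ sectors do not depend on $k$, and the vectors and the angles of the sectors converge. A limit angle might a priori be zero.

Set $\ell_i(v)=\ell(v)/2$ for $i\geq1$ and $\ell_0(v)=\ell(-v)/2$. These functions are convex and satisfy~\eqref{strict}. By~\eqref{energy}, an oriented segment $v$ with label $i$ on its right and label $j\neq i$ on its left contributes to $\Pb$ the amount
\[
\ell_{ij}(v)=\ell_i(-v)+\ell_j(v)\,.
\]
We define $\ell_{ij}$ by this formula also when $i=j$.

\step{I}{Moving the vertex of a sector.}
Consider a sector with label $i$ and limit angle less than $\pi$, going from the limit vector $u$ to the limit vector $v$. Let $p$ and $j$ be the labels of the preceding and of the following sector. We claim that, for $z=\lambda u+\mu v$ with $\lambda,\mu\geq0$ and $\lambda+\mu\leq1$,
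\begin{equation}\label{slide}
\ell_{pi}(u)+\ell_{ij}(v)\leq\ell_{pi}(u-z)+\ell_{ij}(v-z)+\ell_{pj}(z)\,,
\end{equation}
and that the last term can be omitted if $p=j$.

\begin{figure}[htbp]
\begin{tikzpicture}
\draw (-30:2.2) arc (-30:130:2.2);
\draw[dashed] (10:2.2) -- (0,0) -- (90:2.2);
\draw[thick] (0,0) -- (50:.9) -- (10:2.2);
\draw[thick] (50:.9) -- (90:2.2);
\fill (0,0) circle (1.5pt) node[below left] {$0$};
\fill (50:.9) circle (1.5pt) node[above right] {$z$};
\fill (10:2.2) circle (1.5pt) node[right] {$u$};
\fill (90:2.2) circle (1.5pt) node[above] {$v$};
\node at (-12:1.4) {$p$};
\node at (50:1.75) {$i$};
\node at (112:1.4) {$j$};
\end{tikzpicture}
\caption{The competitor in Step~I. The dashed radii are replaced by the three solid segments.}\label{fig}
\end{figure}

By continuity we may assume $\lambda,\mu>0$ and $\lambda+\mu<1$. Let $u_k\to u$ and $v_k\to v$ be the corresponding vectors of $\Cn_{t_k}$, and let $z_k=\lambda u_k+\mu v_k$. Call $\G_k$ the cluster equal to $\Cn_{t_k}$ in $B_{t_k}$ and to $\E$ outside. For large $k$, modify it as in Figure~\ref{fig}: give the label $p$ to the triangle with vertices $0,t_ku_k,t_kz_k$, and the label $j$ to the triangle with vertices $0,t_kz_k,t_kv_k$. These triangles lie in the convex set $B_{t_k}$. Call $\F_k$ the resulting cluster.

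By~\eqref{good}, $Q(\G_k;B_{t_k})=\theta t_k\leq Q(\E;B_{t_k})$. Hence, by~\eqref{null} and~\eqref{almin},
\[
\Pb(\G_k;B_{t_k})\leq\Pb(\E;B_{t_k})\leq\Pb(\F_k;B_{t_k})+t_k\psi(t_k)\,.
\]
We cancel the unchanged radii, divide by $t_k$ and let $k\to\infty$, obtaining~\eqref{slide}. If $p=j$, the segment from $0$ to $t_kz_k$ is not an interface, so the last term is absent.

\step{II}{No angle vanishes, and two rays are opposite.}
If a limit angle is zero, \eqref{slide} with $z=u=v$ gives $\ell_i(u)+\ell_i(-u)\leq0$, which is false. So $\chi_x$ is the label of a cone with exactly $\theta$ rays. If $\theta=2$ and one angle is less than $\pi$, then $p=j$, and~\eqref{slide} with $z=u$ gives $\ell_{ij}(-u)+\ell_{ij}(v)\leq\ell_{ij}(v-u)$. This contradicts~\eqref{strict}, so the cone is flat.

\step{III}{There are at most three rays.}
If $\theta\geq4$, two consecutive sectors have total angle at most $\pi$. Let $u,v,w$ be their rays, $i,j$ their labels, and $p,p'$ the labels before $u$ and after $w$. Put $V=\nabla\ell_{ij}(v)$. Differentiating~\eqref{slide} at $z=0$, we find that
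\[
H(z)=\ell_{pj}(z)-\nabla\ell_{pi}(u)\cdot z-V\cdot z
\]
is non-negative on the closed sector between $u$ and $v$. Since $\ell_{pj}-\ell_{pi}=\ell_j-\ell_i$ and $V\cdot v=\ell_{ij}(v)$, by~\eqref{strict} we have
\[
\nabla H(u)\cdot v=\big[\nabla\ell_j(u)\cdot v-\ell_j(v)\big]+\big[\nabla\ell_i(u)\cdot(-v)-\ell_i(-v)\big]<0\,.
\]
As $H(u+sv)\geq0$ for $s>0$, this forces $H(u)>0$, that is,
\begin{equation}\label{first}
\ell_j(u)-\ell_i(u)>V\cdot u\,.
\end{equation}
In the same way, $\ell_{ip'}(z)-V\cdot z-\nabla\ell_{jp'}(w)\cdot z\geq0$ on the closed sector between $v$ and $w$. At $z=w$ this reads
\begin{equation}\label{second}
\ell_i(-w)-\ell_j(-w)\geq V\cdot w\,.
\end{equation}
Both inequalities are homogeneous. Since the total angle is at most $\pi$, we can multiply $u$ and $w$ by positive numbers so that $u+w=sv$ with $s\geq0$. Adding~\eqref{first} and~\eqref{second}, we get
\[
\big[\ell_j(u)-\ell_j(-w)\big]+\big[\ell_i(-w)-\ell_i(u)\big]>V\cdot sv=\ell_j(sv)+\ell_i(-sv)\,.
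\]
But $u=-w+sv$, so by the triangle inequality the two brackets are at most $\ell_j(sv)$ and $\ell_i(-sv)$ respectively. This is a contradiction.
\end{proof}

We now collect what will be used in the sequel, in terms of Euclidean balls.

\begin{prop}[Convergence to the tangent cone]\label{tangent}
There are constants $C,R_0>0$ and $\sigma\in(0,1)$ such that the following holds for every $x\in D$.
\begin{enumerate}[\rm(a)]
\item For all $r$ below a threshold which may depend on $x$,
\begin{equation}\label{rate}
d_{x,r}(\E,\T_x)\leq C\xi(Cr)\,.
\end{equation}
\item If $d_{x,r_0}(\E,\Cn)\leq\sigma$ for some $r_0<R_0$ and some cone $\Cn$ with vertex $x$ and $n$ rays, then $\theta(x)\leq n$. If in addition $\theta(x)=n$, then~\eqref{rate} holds for all $r\leq\sigma r_0$.
\end{enumerate}
\end{prop}
\begin{proof}
Since $B(x,r)\subseteq B_{\hmax r}$, we have $d_{x,r}(\E,\T_x)\leq A(\hmax r)$. By Lemma~\ref{decay}, \eqref{rate} holds for $r\leq t_0/(4\hmax)$ whenever $t_0$ satisfies~\eqref{start}. This proves~(a).

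For~(b), take $R_0=R/\hmin$ and let $Z=\{\chi\neq\chi_\Cn\}$. Since $|\nabla\rho|\leq\hmax$, the coarea formula gives
\[
\int_0^{\hmin r_0}\haus^1(Z\cap\partial B_t)\,dt\leq\hmax\,\leb^2\big(Z\cap B(x,r_0)\big)\leq\hmax\,\sigma r_0^2\,.
\]
So some admissible $t_0\in(\hmin r_0/2,\hmin r_0)$ satisfies $\haus^1(Z\cap\partial B_{t_0})\leq C\sigma t_0$. By~\eqref{good} and~\eqref{upper}, if $\sigma$ is small enough,
\[
\theta t_0\leq\Phi(t_0)\leq\Big(n+\frac18+C\sigma\Big)t_0<\Big(n+\frac14\Big)t_0\,.
\]
Thus $\theta\leq n$, and if $\theta=n$ then $t_0$ satisfies~\eqref{start}. It remains to require $\sigma\leq\hmin/(8\hmax)$, so that $\sigma r_0\leq t_0/(4\hmax)$.
\end{proof}

\subsection{Interface regularity}\label{sec:reg}

We first identify the boundary of the cluster.

\begin{lem}[The boundary]\label{boundary}
A point $x\in D$ belongs to $\partial\E$ if and only if $\theta(x)\neq0$. In $D\setminus\partial\E$ the label $\chi$ is locally constant.
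\end{lem}
\begin{proof}
If $\theta(x)\neq0$, then by~\eqref{rate} at least two chambers have positive density at $x$, so $x\in\partial\E$. If $\theta(x)=0$, choose $r<R_0$ with $B(x,r)\subseteq D$ and $d_{x,2r}(\E,\T_x)\leq\sigma/4$. For $y\in B(x,r)$ we have $d_{y,r}(\E,\T_x)\leq\sigma$, and $\T_x$ is also a cone with vertex $y$ and no rays. Hence $\theta(y)=0$ by Proposition~\ref{tangent}(b), and by~\eqref{rate} the point $y$ has density $1$ for some chamber. Thus $B(x,r)$ does not meet $\partial^*\E$, and so it lies in a single chamber.
\end{proof}

We denote by $\angle(L,L')\in[0,\pi/2]$ the angle between two lines.

\begin{lem}[Two flat cones]\label{flat}
Let $\Cn,\Cn'$ be flat cones with lines $L,L'$. If $y\in L$ and $\dist(y,L')\leq r$, then
\[
\angle(L,L')+\frac{\dist(y,L')}r\leq C\,d_{y,r}(\Cn,\Cn')\,.
\]
\end{lem}
\begin{proof}
We may assume that $y=0$, $r=1$ and $L$ is the horizontal axis. By continuity, we may also assume that $L'$ is the graph of $s\mapsto b_0+b_1s$. The left side is then at most $\min\{|b_0|+|b_1|,3\}$. On the vertical line with abscissa $s$, the label of $\Cn$ changes at height $0$, while that of $\Cn'$ is constant between the heights $\pm|b_0+b_1s|$. Therefore
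\[
d_{0,1}(\Cn,\Cn')\geq\int_{-1/2}^{1/2}\min\Big\{|b_0+b_1s|,\frac12\Big\}\,ds\geq\frac1{16}\min\big\{|b_0|+|b_1|,2\big\}\,,
\]
because $|b_0+b_1s|\geq(|b_0|+|b_1|)/4$ on one of the two intervals where $1/4<|s|<1/2$.
\end{proof}

\begin{prop}[One arc for each ray]\label{arcs}
Let $x\in\partial\E\cap D$. Near $x$, the set $\partial\E$ is the union of $\theta(x)$ arcs of class ${\rm C}^1$, which start at $x$ and are otherwise disjoint. Each arc is tangent at $x$ to a different ray of $\T_x$, and separates the same two labels as that ray. Its tangent has modulus of continuity $r\mapsto C\xi(Cr)$, and $\theta=2$ at all its points other than $x$.
\end{prop}

Here and in the proof, the constants may depend on $x$.

\begin{proof}
We take $x$ as the origin.

\step{I}{The boundary is close to the rays.}
Let $0<s<1$. If $y\neq0$ has distance at least $s|y|$ from the rays of $\T_0$, then $\T_0$ has constant label in $B(y,s|y|)\subseteq B(0,2|y|)$. For small $|y|$, \eqref{rate} gives
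\[
d_{y,s|y|}(\E,\T_0)\leq Cs^{-2}\xi(C|y|)\leq\sigma\,,
\]
so that $\theta(y)=0$ by Proposition~\ref{tangent}(b). In view of Lemma~\ref{boundary},
\begin{equation}\label{close}
\dist(y,\text{rays of }\T_0)=o(|y|)\qquad\text{as }y\to0,\ y\in\partial\E\,.
\end{equation}
It is therefore enough to describe $\partial\E$ in a thin sector around one ray. Choose coordinates in which this ray is the positive horizontal half-axis, and call $L_0$ the horizontal axis. Let $\Cn$ be the flat cone with line $L_0$ which agrees with $\T_0$ near the ray. Fix $\kappa\in(0,1)$ so small that $\Cn=\T_0$ in $B(y,\kappa|y|)$ whenever $|y_2|<\kappa y_1$. We set
\[
S=\{y:\ |y_2|<\kappa y_1,\ y_1<\delta\}\,,\qquad\Gamma=\partial\E\cap S\,,
\]
where $\delta>0$ will be decreased finitely many times. By~\eqref{close}, $y_2=o(|y|)$ as $y\to0$ in $\Gamma$.

\step{II}{The tangent cones along $\Gamma$.}
For $y\in\Gamma$, the estimate~\eqref{rate} at the origin gives
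\begin{equation}\label{near}
d_{y,\kappa|y|}(\E,\Cn)\leq C\xi(C|y|)\,.
\end{equation}
The translated cone $\Cn+y$ has vertex $y$, and $d_{y,\kappa|y|}(\Cn,\Cn+y)\leq2|y_2|/(\kappa|y|)$. So, if $\delta$ is small, Proposition~\ref{tangent}(b) applies at every $y\in\Gamma$ with $n=2$ and $r_0=\kappa|y|$. Since $\theta(y)\neq0$, we get $\theta(y)=2$. Thus $\T_y$ is flat, with a line $L_y\ni y$, and writing $\lambda=\sigma\kappa$ we have
\begin{equation}\label{uniform}
d_{y,r}(\E,\T_y)\leq C\xi(Cr)\qquad\text{for all }y\in\Gamma\text{ and }r\leq\lambda|y|\,.
\end{equation}
We claim that, for all distinct $y,z\in\Gamma\cup\{0\}$,
\begin{equation}\label{whitney}
\angle(L_y,L_z)+\frac{\dist(y,L_z)}{|y-z|}\leq C\xi(C|y-z|)\,.
\end{equation}
First, \eqref{near} and~\eqref{uniform} give $d_{y,\lambda|y|}(\T_y,\Cn)\leq C\xi(C|y|)$ for $y\in\Gamma$. Since $|y_2|\leq\lambda|y|$ if $\delta$ is small, Lemma~\ref{flat} yields
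\begin{equation}\label{vertex}
\angle(L_y,L_0)+\frac{|y_2|}{|y|}\leq C\xi(C|y|)\qquad\text{for }y\in\Gamma\,.
\end{equation}
Put $r=|y-z|$. If $r\geq\lambda|y|/4$, which includes the cases $y=0$ and $z=0$, then $|y|,|z|\leq Cr$. In this case~\eqref{whitney} follows from~\eqref{vertex}, because
\[
\dist(y,L_z)\leq|y_2|+|z_2|+r\,\angle(L_z,L_0)\,.
\]
If instead $r<\lambda|y|/4$, then $2r\leq\lambda|z|$, and~\eqref{uniform} gives
\[
d_{y,r}(\T_y,\T_z)\leq d_{y,r}(\E,\T_y)+4\,d_{z,2r}(\E,\T_z)\leq C\xi(Cr)\,.
\]
In this case~\eqref{whitney} follows from Lemma~\ref{flat}.

\step{III}{The set $\Gamma$ is a graph.}
By~\eqref{whitney}, if $\delta$ is small, every chord of $\Gamma\cup\{0\}$ makes an angle less than $\pi/4$ with $L_0$. So each vertical section of $S$ contains at most one point of $\Gamma$.

On the other hand, for small $\delta$ the two triangles $\{y\in S:\pm y_2>\kappa y_1/2\}$ do not meet $\partial\E$. By Lemma~\ref{boundary}, $\chi$ is constant on each of them. By~\eqref{rate} at the origin, these constants are the two different labels of $\Cn$. Each vertical section of $S$ joins the two triangles, so by Lemma~\ref{boundary} it must meet $\Gamma$.

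Therefore $\Gamma\cup\{0\}$ is the graph of a $1$-Lipschitz function $f:[0,\delta)\to\R$, which separates the two labels of $\Cn$. By~\eqref{whitney}, the graph has tangent line $L_z$ at each of its points $z$, including $z=0$, and $|f'(s)-f'(s')|\leq C\xi(C|s-s'|)$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~A]
Let $x\in\partial\E$, and choose the ball $D$ around it. By Lemmas~\ref{shape} and~\ref{boundary}, $\theta(x)$ is $2$ or $3$. If $\theta(x)=2$, the two arcs of Proposition~\ref{arcs} leave $x$ in opposite directions, so together they form a single ${\rm C}^1$ curve. If $\theta(x)=3$, three arcs end at $x$ with three different tangent vectors. In both cases there is no other triple point near $x$.

Since $\partial\E$ is closed, the triple points are locally finite, and the rest of $\partial\E$ is an embedded ${\rm C}^1$ curve. Every point has a neighborhood which meets at most three of its components, so these form a locally finite family of arcs, of class ${\rm C}^1$ up to the endpoints. The pair of labels separated by an arc is constant along it. At a triple point the three pairs are different, hence so are the three arcs. This is the Steiner property.

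Finally, if $\eta\beta>1$ and $h$ is locally $\alpha$-H\"older in the first variable, then $\xi(r)\leq Cr^\gamma$ by Lemma~\ref{almost}. By Proposition~\ref{arcs}, the arcs are then of class ${\rm C}^{1,\gamma}$ up to the triple points.
\end{proof}

\section{Final comments}

\subsection{A monotonicity formula}

Integrating~\eqref{pointwise} over annuli shows that $\Phi$ is non-decreasing, with $\Phi'\geq N$ almost everywhere. Moreover, $N(t)\geq\Phi(t)/t-\psi(t)$ by~\eqref{upper}. Hence
\[
t\longmapsto\frac{\Phi(t)}t+\int_0^t\psi(s)\,\frac{ds}s
\]
is non-decreasing, and by~\eqref{good} its limit at $0$ is $\theta(x)$. When $h$ is symmetric we have $a=0$, and this is the counterpart for clusters of the monotonicity formula of~\cite{DLM}. The proof of Theorem~A does not need it, since the iteration in Lemma~\ref{decay} gives the rate directly.

\subsection{The role of the assumptions}

The density $g$ and the volume constraint were used only to obtain~\eqref{unfrozen}. Under the same assumptions on $h$, the Steiner property therefore holds for every cluster which locally satisfies~\eqref{unfrozen} for some non-decreasing $\psi_0$ with the $1/2$-Dini property. The differentiability of $h(x,\cdot)$ cannot be dropped, as the quadruple point in~\cite[Section~3.1]{FPS2} shows.

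In one respect the longer argument of~\cite{FPS2} gives information beyond Theorem~A. As remarked there, it shows that the junctions are triple and locally finite without using the Dini conditions, and with strict convexity in place of uniform roundedness. We do not recover this by-product, because we obtain the junctions and the regularity from the same decay estimate.

\end{document}
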